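# Hahn fields with nonstandard quasianalytic structure and exponentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers, Lipshitz and Robinson proved that a real closed Hahn field is o-minimal when expanded by all series $\sum f_gt^g$ whose coefficients converge on a common polydisc. We determine exactly which families of smooth coefficients give an o-minimal expansion, prove quantifier elimination, and show that a global exponential can be added on an elementary extension.

## 1. Introduction

For a ring $A$ and an ordered abelian group $G$, let $A((t^G))$ be the ring of series with well-ordered support. Put $K_G=\mathbb R((t^G))$, ordered so that $t^g$ is a positive infinitesimal for $g>0$.

Let $U\subseteq\mathbb R^n$ be open. A series $F=\sum f_gt^g\in C^\infty(U)((t^G))$ can be evaluated in every $K_\Gamma$ with $\Gamma\supseteq G$:
$$F(p+\varepsilon)=\sum_{g,\alpha}\frac{\partial^\alpha f_g(p)}{\alpha!}\,\varepsilon^\alpha t^g\qquad(p\in U,\ \varepsilon\text{ infinitesimal}).\tag{1}$$
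For a compact box $B\subset U$, let $F_B$ be this function on the corresponding box of $K_\Gamma^n$, extended by zero.

### Previous results

Extending [DMM] and [LR], Cluckers, Lipshitz and Robinson [CLR] proved quantifier elimination and o-minimality for $K_G$, with $G$ divisible, when the $f_g$ are power series converging on a common polydisc. They also found, for each $m$, a sentence that is true in an o-minimal expansion of $K_{\mathbb Q^m}$ but in no o-minimal expansion of $K_{\mathbb Q^j}$ for $j<m$.

Cluckers and Lipshitz [CL] extended the first result to real closed fields with analytic structure. Nguyen, Stout and Vermeulen [NSV] treated almost real closed fields. Both papers use subrings of the rings of [CLR] and rely on Weierstrass division.

Over the real field, quasianalytic classes give o-minimal structures [RSW], with quantifier elimination after adding division and roots [Ra, RS]. An exponential can be added to a polynomially bounded o-minimal expansion of $\mathbb R$ that defines restricted exponentiation [DMM, DS]. Foster [F] extended this to power-bounded theories whose field of exponents is cofinal in the prime model.

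These results do not cover the series above. For $G\ne0$ the series can satisfy sentences that fail in every expansion of $\mathbb R$ [HP], and Foster's hypothesis fails.

### New results

A *quasianalytic class* $\mathcal C$ consists of sheaves of $\mathbb R$-algebras $\mathcal C(U)\subseteq C^\infty(U)$ on the spaces $\mathbb R^n$, such that:

* **(Q1)** $\mathcal C$ contains the polynomials and is closed under composition, partial derivatives and implicit functions.
* **(Q2)** If $f\in\mathcal C(U)$ vanishes on $x_i=0$, then $f/x_i\in\mathcal C(U)$.
* **(Q3)** If $U$ is connected and $f\in\mathcal C(U)$ has zero Taylor series at a point, then $f=0$.

Examples are the real analytic functions and the quasianalytic Denjoy–Carleman classes of [RSW], closed under differentiation.

Let $\mathcal L=\mathcal L(\mathcal C,G)$ be the language of ordered rings with $x^{-1}$, the roots $\sqrt[k]{x}$ of positive elements, and a symbol for each $F_B$ with $F\in\mathcal C(U)((t^G))$. Partial operations are extended by zero. Taking $n=0$ gives a constant for each element of $K_G$.

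**Theorem A.** *For every quasianalytic class $\mathcal C$ and every divisible $G$, the $\mathcal L$-structure $K_G$ has quantifier elimination, is o-minimal, and is polynomially bounded. Its definable functions are given piecewise by terms, and $K_G\preceq K_\Gamma$ for every divisible $\Gamma\supseteq G$.*

The case $G=0$ is the known real case, where the roots already cannot be omitted [N]. For $G\neq0$ the theorem is new even for analytic coefficients. It allows $\sum_n t^n/(1+n^2x^2)$, whose coefficients have no common complex neighbourhood of $[-1,1]$. It also allows nowhere analytic coefficients [RSW]. These are not definable in the structure of [CLR], which induces only $\mathbb R_{\rm an}$ on the residue field [NSV].

The hypothesis on the coefficients is optimal.

**Theorem B.** *Let $G\ne0$ be divisible, and let $\mathcal F$ be any set of smooth functions on open subsets of the spaces $\mathbb R^n$. The following are equivalent.*

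1. *The real field expanded by the restrictions of members of $\mathcal F$ to compact boxes is o-minimal and polynomially bounded.*
2. *The field $K_G$ expanded by all $F_B$, where the nonzero coefficients of $F$ lie in $\mathcal F$ and have a common domain, is o-minimal.*
3. *The field $K_G$ expanded by all $f_B$ with $f\in\mathcal F$ is o-minimal.*

Suppose now that $\exp\in\mathcal C(\mathbb R)$. Let $T_{\exp}$ consist of $\mathrm{Th}_{\mathcal L}(K_G)$ and the following axioms:

* $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, with inverse $\log$ (extended by zero);
* $\exp$ agrees on $[-1,1]$ with its $\mathcal L$-symbol;
* $\exp x>x$ for all $x$.

**Theorem C.** *The theory $T_{\exp}$ is consistent and has quantifier elimination in $\mathcal L\cup\{\exp,\log\}$. All its models are o-minimal.*

The models we construct consist of surreal numbers with their usual exponential. As a consequence, one sentence excludes every field in the tower of [CLR] at once.

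**Corollary D.** *There is a sentence that holds in an o-minimal expansion of a real closed field, but fails in every expansion of every $K_\Gamma$ (including $\mathbb R$) and of every nonarchimedean ordered field of finite rank.*

That tower was motivated by a problem of Hrushovski and Peterzil [HP]: find a restricted class of o-minimal fields realizing every sentence that has an o-minimal model. Our last result shows how complicated such a class must be. It sharpens, for a suitable language, Rennet's theorem [Re] that the common theory of o-minimal fields is not recursively axiomatizable.

**Theorem E.** *In a suitable finite language, the set of sentences true in some o-minimal expansion of a real closed field is $\Sigma^1_1$-complete. Hence the common theory of these structures is $\Pi^1_1$-complete.*

### Method

As in [DMM, Ra], we show that a simple extension of a substructure is determined by a cut. We use neither Weierstrass division nor the splitting of functions on annuli from [CLR]. They are replaced by a $t$-adic division by binomials (§3), a descent on multiplicity (§4), and an estimate involving the automorphism $a\mapsto2a$ (§5). The monomial substitution in §3 goes back to Perron and Zariski. The Tschirnhausen argument in §4 is adapted from resolution of singularities, as used in [RSW].

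## 2. Evaluation and substructures

Fix $\mathcal C$ and a divisible $G$. Let $T$ be the common $\mathcal L$-theory of the fields $K_\Gamma$ with $\Gamma\supseteq G$ divisible. Until §7, *model* means model of $T$, and *substructure* means substructure of a model. Angle brackets denote generated substructures.

A substructure $E$ is an ordered field containing $K_G$. Write $v$ for its natural valuation, $O_E$ for its finite elements, $\mathfrak m_E$ for its infinitesimals, and $\mathrm{st}:O_E\to\mathbb R$ for the standard part. The value group $vE$ is divisible, and we identify $v(t^g)$ with $g$. A *unit* is an element of value $0$.

Let $\mathcal A(U)$ consist of the series in $\mathcal C(U)((t^G))$ supported in $G^{\ge0}$. Let $\mathcal A_n$ be the direct limit of these rings over the open boxes $U$ around $0\in\mathbb R^n$. Its elements are called *germs*.

All infinite sums are justified by Neumann's lemma: if $A\subseteq\Gamma$ and $B\subseteq\Gamma^{>0}$ are well ordered, then the sums $a+b_1+\dots+b_\ell$ form a well-ordered set, and each has only finitely many such representations.

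Evaluation (1) is a ring homomorphism. We need three further operations, none of which uses (Q3).

**Composition.** If $F\in\mathcal A(U)$, $H=\sum h_gt^g\in\mathcal A(V)^n$ and $h_0(V)\subseteq U$, put
$$F\circ H=\sum_{g,\alpha}\frac{(\partial^\alpha f_g)\circ h_0}{\alpha!}(H-h_0)^\alpha t^g\in\mathcal A(V).$$
By the chain rule for Taylor series, evaluation commutes with composition.

**Implicit functions.** Let $F\in\mathcal A_{n+1}$ satisfy $f_0(0)=0$ and $\partial_yf_0(0)\ne0$. Then $F(x,H(x))=0$ for some $H\in\mathcal A_n$ with $h_0(0)=0$.

To see this, let $h_0$ be the implicit function of $f_0$, on a box $V$ where $J=\partial_yf_0(x,h_0(x))$ has no zero. We seek $H$ supported in the well-ordered monoid generated by the support of $F$. For $g>0$, the coefficient of $t^g$ in $F(x,H)$ is $Jh_g$ plus a polynomial over $\mathcal C(V)$ in the $h_{g'}$ with $0<g'<g$. We can therefore solve recursively for $h_g\in\mathcal C(V)$.

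**Division by coordinates.** On an open box $U\ni0$, the formula $D_if=(f-f|_{x_i=0})/x_i$ defines a linear operator on $\mathcal C(U)$. It acts coefficientwise on $\mathcal A(U)$. In particular, Taylor's formula holds for germs, with a germ as remainder.

An identity between germs holds on a fixed box of real size in every $K_\Gamma$. So does the inequality $|F-f_0(0)|<r$, for each real $r>0$. These statements belong to $T$. Thus, in every model $M$, a germ defines a function $\mathfrak m_M^n\to O_M$ with standard part $f_0(0)$, and the operations above are respected. By Taylor's formula, formal partial derivatives are the actual derivatives.

For $S\subseteq\mathfrak m_M$, let $O[S]$ be the ring of all values $F(s)$, where $F$ is a germ and $s$ is a tuple from $S$.

**Lemma 1.** *Let $D\supseteq t^G$ be a divisible subgroup of $M^{>0}$ with $D\cap O_M\subseteq O[S]$. Suppose that every nonzero element of $O[S]$ is $dw$, with $d\in D$ and $w\in O[S]$ a unit. Then $\langle S\rangle$ has valuation ring $O[S]$ and value group $vD$.*

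*Suppose that $S'\subseteq\mathfrak m_{M'}$ also satisfies these hypotheses, for some $D'$. Then a bijection $S\to S'$ preserving the signs of all values $F(s)$ extends to an isomorphism $\langle S\rangle\to\langle S'\rangle$.*

*Proof.* By composition, $O[S]$ is closed under applying $F\in\mathcal A(U)$ to tuples with standard part in $U$. In particular, it contains the inverses of its units and the roots of its positive units.

The set $D\cdot O[S]$ is closed under addition, because $dw+d'w'=d(w+(d'/d)w')$ and we may assume $v(d')\ge v(d)$. It is therefore a field, closed under roots, with valuation ring $O[S]$. Every series in the language is $t^gF$ with $F\in\mathcal A(U)$. So this field is $\langle S\rangle$.

For the second assertion, $F(s)\mapsto F(s')$ is a well-defined isomorphism of ordered rings. Its extension to the fraction fields fixes $K_G$ and, by composition, respects each $F_B$. ∎

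Let $E$ be a substructure and $y$ a possibly empty tuple of variables. Let $O_E\{y\}$ be the ring of expressions $F(e,y)$, with $F$ a germ and $e$ a tuple from $\mathfrak m_E$. Two expressions are identified if they agree for all infinitesimal $y$ in **every** model containing $E$.

Each $\varphi\in O_E\{y\}$ has a Taylor series in $O_E[[y]]$. Taking standard parts gives its *reduction* $\bar\varphi\in\mathbb R[[y]]$. We shall prove that every substructure has the following property.

> **(P)** For every $y$, each $\varphi\in O_E\{y\}$ equals $c\psi$ for some $c\in O_E$ and $\psi\in O_E\{y\}$ with $\bar\psi\ne0$.

When (P) holds, put $v(\varphi)=v(c)$. This is the least value of a Taylor coefficient of $\varphi$. In particular, $\varphi$ is then determined by its Taylor series.

## 3. Monomial extensions

A *monomial group* in a model $M$ is a divisible subgroup $\mathfrak M\supseteq t^G$ of $M^{>0}$ on which $v$ is injective.

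Let $F(x,y)\in\mathcal A(U)$, where $U\ni0$ is an open box and $x=(x_1,\dots,x_k)$. Expand its coefficients at $0$:
$$F\sim\sum_{g,\alpha}f_{g,\alpha}(y)\,t^gx^\alpha,\qquad f_{g,\alpha}\in\mathbb R[[y]].$$
Put $\Sigma(F)=\{(g,\alpha):f_{g,\alpha}\neq0\}$, ordered componentwise. By (Q3), $\Sigma(F)=\varnothing$ implies $F=0$. The set $\Sigma(F)$ lies in a finite product of well-orders. By Dickson's lemma, each of its subsets has finitely many minimal elements, and every element of that subset lies above one of them.

Given finitely many $(g_j,\alpha_j)\in G^{\ge0}\times\mathbb N^k$, we can write
$$F=\sum_jt^{g_j}x^{\alpha_j}Q_jF+RF\qquad\text{in }\mathcal A(U),\tag{2}$$
where $RF$ retains exactly those terms of $F$ whose index lies above no $(g_j,\alpha_j)$. Indeed, take
$$Q_1F=\sum_{g\ge g_1}(D^{\alpha_1}f_g)t^{g-g_1},$$
subtract $t^{g_1}x^{\alpha_1}Q_1F$, and continue. If all $g_j$ are $0$, then $Q_j$ and $R$ are linear operators on $\mathcal C(U)$ applied coefficientwise.

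Let $m$ be a $k$-tuple of infinitesimals from $\mathfrak M$. The *weight* of $(g,\alpha)$ is $v(t^gm^\alpha)$. The *expansion* of the pair $(F,m)$ is
$$\sum_{g,\alpha}f_{g,\alpha}(y)\,t^{v(t^gm^\alpha)}\in\mathbb R[[y]]((t^{v\mathfrak M})).$$
For fixed $m$, expansion is a ring homomorphism. Call $(F,m)$ *reduced* if the weight is injective on $\Sigma(F)$.

**Lemma 2.** *The following hold in $O_{\langle\mathfrak M\rangle}\{y\}$.*

*(a) For each pair $(F,m)$ there is a reduced pair $(F',m')$ with the same expansion and with $F(m,y)=F'(m',y)$.*

*(b) If the expansion is zero, then $F(m,y)=0$. If its leading term is $h(y)t^{v(d)}$ with $d\in\mathfrak M$, then $F(m,y)=d\,H(m'',y)$ for some pair $(H,m'')$ such that $H(m'',y)$ has reduction $h$.*

*Proof.* (a) We first make the values $\gamma_i=v(m_i)$ linearly independent over $\mathbb Q$. After renumbering and multiplying the $\gamma_i$ by positive rationals, a nontrivial relation takes the form
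$$\gamma_1+\dots+\gamma_p=\gamma_{p+1}+\dots+\gamma_q.$$
The partial sums of the two sides cut $[0,\gamma_1+\dots+\gamma_p]$ into at most $q-1$ intervals. Each of $\gamma_1,\dots,\gamma_q$ is a sum of lengths of these intervals, so we can reduce the number of positive generators.

Repeating this and clearing denominators expresses the $m_i$ as monomials in infinitesimals of $\mathfrak M$ with independent values. Substituting these monomials in $F$ changes neither the function nor the expansion.

Assume now that the $v(m_i)$ are independent. There may still be relations modulo $G$. Put
$$I=\{\alpha\in\mathbb N^k:\ m^\alpha=t^gm^\beta\text{ for some }g\in G^{>0},\ \beta\in\mathbb N^k\}.$$
This set is upward closed. Let $\alpha_1,\dots,\alpha_r$ be its minimal elements, and write $m^{\alpha_j}=t^{g_j}m^{\beta_j}$ with $g_j>0$. Take the operators $Q_j,R$ of (2) for the indices $(0,\alpha_j)$, and set
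$$\Theta=\sum_jt^{g_j}x^{\beta_j}Q_j,\qquad W=\sum_{\ell\ge0}\Theta^\ell F.$$
The $g_j$ are positive, and the $Q_j$ neither enlarge supports nor shrink $U$. Neumann's lemma therefore gives $W\in\mathcal A(U)$, and
$$F=W-\Theta W=RW+\sum_j\bigl(x^{\alpha_j}-t^{g_j}x^{\beta_j}\bigr)Q_jW.$$
The binomials vanish at $m$ and have zero expansion. So we may replace $F$ by $RW$.

Suppose that $(g,\alpha),(g',\alpha')\in\Sigma(RW)$ have the same weight. Then $t^gm^\alpha=t^{g'}m^{\alpha'}$. Since $\alpha,\alpha'\notin I$, we get $g=g'$. Independence then gives $\alpha=\alpha'$. Thus $(RW,m)$ is reduced.

(b) By (a), assume that $(F,m)$ is reduced. If the expansion is zero, then $\Sigma(F)=\varnothing$, so $F=0$.

Otherwise, list the minimal elements $(g_j,\alpha_j)$ of $\Sigma(F)$ by increasing weight and apply (2). Here $RF=0$. With $d_j=t^{g_j}m^{\alpha_j}$ we obtain
$$F(m,y)=d_1\Bigl((Q_1F)(m,y)+\sum_{j>1}\frac{d_j}{d_1}(Q_jF)(m,y)\Bigr).$$
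Each $d_j/d_1$ with $j>1$ is an infinitesimal of $\mathfrak M$. The bracket therefore has the required form, and its reduction is $f_{g_1,\alpha_1}=h$. ∎

**Corollary 3.** *The substructure $\langle\mathfrak M\rangle$ has value group $v\mathfrak M$ and satisfies (P). Every element of $O_{\langle\mathfrak M\rangle}\{y\}$ is $F(m,y)$ for a reduced pair. An order-preserving isomorphism of monomial groups fixing $t^G$ extends to the substructures they generate.*

*Proof.* By Lemma 2(b) with $y$ empty, Lemma 1 applies to $S=\mathfrak M\cap\mathfrak m_M$ and $D=\mathfrak M$. The sign of $F(m)$ is determined by its expansion, which gives the last assertion. By composition, every element of $O_{\langle\mathfrak M\rangle}\{y\}$ has the form $F(m,y)$. Lemma 2 gives the rest. ∎

## 4. Immediate extensions

Let $E$ be a substructure of $M$, let $b\in M\setminus E$, and put $V=\{v(b-c):c\in E\}$.

If $v(b-c)=v(d)$ with $d\in E$, then $v(b-c-rd)>v(b-c)$ for some real $r$. If instead $v(b-c)\notin vE$, then $v(b-c')=\min(v(b-c),v(c-c'))$ for all $c'\in E$, so $v(b-c)=\max V$.

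Hence $V\subseteq vE$ if and only if $V$ has no maximum. In this case we call $b$ *immediate* over $E$. This property depends only on the cut of $b$ in $E$.

Let $b$ be immediate. A *coordinate* for $b$ over $E$ is an infinitesimal $u=(b-c)/d$ with $c\in E$ and $d\in E^\times$. Coordinates exist. Call a coordinate $u'=(b-c')/d'$ *finer* than $u$ if $v(d')\ge v(d)$. In that case $u=e+\lambda u'$ for unique $e\in\mathfrak m_E$ and $\lambda\in O_E$.

Let $x$ be a single variable. The *transport* of $\varphi\in O_E\{x,y\}$ from $u$ to $u'$ is $\varphi(e+\lambda x,y)$. Call $\varphi$ *prepared* if $\varphi=c\psi$ with $c\in O_E$ and $\bar\psi(0,y)\neq0$. Transports of prepared elements are prepared.

**Lemma 4.** *Suppose that $E$ satisfies (P) and $b$ is immediate over $E$.*

*(a) For each coordinate $u$ and each $\varphi\in O_E\{x,y\}$, the transport of $\varphi$ to some finer coordinate is prepared.*

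*(b) The substructure $E\langle b\rangle$ has value group $vE$ and satisfies (P). Every element of $O_{E\langle b\rangle}\{y\}$ is $\varphi(u,y)$ for some such $\varphi$ and $u$.*

*(c) If $b'$ realizes the same cut in a model containing $E$, then $b\mapsto b'$ extends to an isomorphism $E\langle b\rangle\to E\langle b'\rangle$ over $E$.*

*Proof.* (a) By (P), assume $\bar\varphi\ne0$. We use induction on the largest $k$ such that $x^k$ divides $\bar\varphi$. If $k=0$, then $\varphi$ is prepared.

Let $k>0$, and choose $\beta$ such that $x^ky^\beta$ occurs in $\bar\varphi$. The reduction of $(\partial_x^{k-1}\partial_y^\beta\varphi)(x,0)$ has order exactly one. By the implicit function property, this function has a zero $e\in\mathfrak m_E$. Taylor's formula and (P) give
$$\varphi(e+x,y)=\sum_{j<k}c_jx^j\psi_j(y)+x^k\psi_k(x,y),$$
with $c_j\in O_E$ and $\bar\psi_j\ne0$. The coefficient of $y^\beta$ is nonzero in $\bar\psi_k(0,y)$ and is zero in $c_{k-1}\psi_{k-1}$. Put $c_k=1$.

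Since $b$ is immediate, $u-e=\lambda(1+u')$ for some nonzero $\lambda\in\mathfrak m_E$ and some finer coordinate $u'$. Let $c$ have least value among the $c_j\lambda^j$ with $j\le k$. The transport of $\varphi$ to $u'$ is $c\chi$, where
$$\bar\chi=\sum_{j\le k}p_j(y)(1+x)^j,\qquad p_j=\mathrm{st}(c_j\lambda^j/c)\,\bar\psi_j|_{x=0}.$$
Some $p_j$ is nonzero, so $\bar\chi\ne0$.

Suppose that $x^k$ divides $\bar\chi$. Then $\bar\chi=p_kx^k$, so $p_k\ne0$ and $p_{k-1}=-kp_k$. But then $y^\beta$ occurs in $p_k$ and not in $p_{k-1}$, a contradiction. The induction hypothesis therefore applies to $\chi$.

(b) Let $S$ consist of $\mathfrak m_E$ and all coordinates. Any $F(s,y)$ with $s$ from $S$ can be written as $\varphi(u,y)$, using a coordinate finer than all those in $s$. By (a), it equals $c\psi(u',y)$ with $c\in O_E$, where $\psi(u',y)$ has the nonzero reduction $\bar\psi(0,y)$. This identity holds in every model containing $E\langle b\rangle$. Lemma 1 applies with $D=E^{>0}$, and (b) follows by composition.

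(c) The same pairs $(c,d)$ give coordinates for $b$ and $b'$. For empty $y$, the identities just used hold on both sides, because identities in $O_E\{x\}$ hold in every model containing $E$. On both sides the sign of $F(s)$ is that of $c\bar\psi(0)$. Apply Lemma 1. ∎

**Corollary 5.** *Every substructure $E$ is the union of a continuous well-ordered chain $(E_i)$, where $E_0$ is generated by a monomial group and $E_{i+1}=E_i\langle b_i\rangle$ with $b_i$ immediate over $E_i$. Every substructure satisfies (P).*

*Proof.* The map $v:E^{>0}\to vE$ is a surjection of $\mathbb Q$-vector spaces. So $t^G$ extends to a monomial group $\mathfrak M\subseteq E$ with $v\mathfrak M=vE$. Start with $\langle\mathfrak M\rangle$ and adjoin missing elements of $E$ one at a time. Each is immediate, since the value group is already $vE$.

Property (P) holds at the start by Corollary 3. It is preserved at successor steps by Lemma 4, and it passes to unions of chains. ∎

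## 5. Extensions that enlarge the value group

It remains to adjoin an element of new value to an arbitrary substructure. Part (c) of the next lemma is what allows an induction along the chain of Corollary 5.

**Lemma 6.** *Let $E$ be a substructure of $M$, and let $a\in M^{>0}$ satisfy $v(a)\notin vE$. Put $L=E\langle a\rangle$.*

*(a) $vL=vE\oplus\mathbb Qv(a)$.*

*(b) If $a'$ realizes the same cut in a model containing $E$, then $a\mapsto a'$ extends to an isomorphism $L\to E\langle a'\rangle$ over $E$. In particular, $L$ has an automorphism $\sigma$ over $E$ with $\sigma(a)=2a$.*

*(c) For each $\varphi\in O_L\{y\}$ there is $\varphi^\flat\in O_E\{y\}$ such that*
$$v(\varphi-\varphi^\flat)\ge v(\sigma\varphi-\varphi).$$

Here $\sigma$ acts by $F(e,y)\mapsto F(\sigma e,y)$. This is well defined, because elements of $O_L\{y\}$ are determined by their Taylor series. By (a), $\sigma$ preserves values.

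*Proof.* We use induction along the chain of Corollary 5. The isomorphisms in (b) are unique, so all three assertions pass to unions.

**Base case: $E=\langle\mathfrak M\rangle$.** The group $\mathfrak Ma^{\mathbb Q}$ is a monomial group, and its order is determined by the cut of $a$. Corollary 3 gives (a) and (b).

For (c), write $\varphi=F(m,y)$ with $(F,m)$ reduced and $m_i=n_ia^{q_i}$, where $n_i\in\mathfrak M$ and $q_i\in\mathbb Q$. Then $\sigma\varphi-\varphi=F^*(m,y)$, where
$$F^*=F(2^{q_1}x_1,\dots,2^{q_k}x_k,y)-F(x,y).$$
The terms of $F^*$ are those of $F$ multiplied by $2^{\alpha\cdot q}-1$. Therefore
$$\Sigma(F^*)=\{(g,\alpha)\in\Sigma(F):\alpha\cdot q\ne0\}.$$
So $(F^*,m)$ is reduced. By Lemma 2, $v(\sigma\varphi-\varphi)$ is the least weight on $\Sigma(F^*)$, or $\infty$ if this set is empty.

Apply (2) to $F$, using the minimal elements of $\Sigma(F^*)$. We get
$$v\bigl(\varphi-(RF)(m,y)\bigr)\ge v(\sigma\varphi-\varphi),$$
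and every term of $RF$ satisfies $\alpha\cdot q=0$. It remains to show that $(RF)(m,y)$ comes from $O_E\{y\}$.

Suppose first that $\mathfrak M\ne\{1\}$. The conditions $n_iz^{q_i}<1$ define an open interval with endpoints in $\mathfrak M\cup\{0,\infty\}$. It contains $a$, so by divisibility it contains some $d\in\mathfrak M$. Put $m'_i=n_id^{q_i}$. Then $m^\alpha=m'^\alpha$ whenever $\alpha\cdot q=0$. Hence $(RF)(x,y)-(RF)(x',y)$ has zero expansion at $(m,m')$. Lemma 2 gives $(RF)(m,y)=(RF)(m',y)$, as required.

If $\mathfrak M=\{1\}$, the $q_i$ are nonzero and have the same sign. Then $RF$ has only terms with $\alpha=0$, so $(RF)(m,y)=(RF)(0,y)$.

**Successor step.** Assume the lemma for $E$. Let $E'=E\langle b\rangle$ with $b$ immediate over $E$, and put $L'=E'\langle a\rangle=L\langle b\rangle$.

We first show that, for each $w\in L$, the set $\{v(w-e):e\in E\}$ has a maximum, possibly $\infty$. This is clear if $v(w)\notin vE$. Otherwise, scale by an element of $E^\times$ so that $w\in O_L$. By (c), for every $e\in E$,
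$$v(w-w^\flat)\ge v(\sigma w-w)=v\bigl(\sigma(w-e)-(w-e)\bigr)\ge v(w-e).$$

It follows that
$$\text{for each }w\in L\text{ there is }e\in E\text{ with }v(b-e)>v(b-w)=v(e-w).\tag{3}$$
Otherwise $v(b-w)\ge v(b-e)$ for all $e$. These inequalities are strict because $b$ is immediate. Then $v(w-e)=v(b-e)$ for all $e$, and these values have no maximum, a contradiction.

By (3), $b\notin L$ and $b$ is immediate over $L$. Lemma 4 gives $vL'=vL$, which proves (a) for $E'$.

For (b), let $a'$ realize the cut of $a$ over $E'$. By induction there is an isomorphism $\iota:L\to E\langle a'\rangle$. Take $w$ and $e$ as in (3). Since $v(b-e)\in vE$, we also have $v(b-e)>v(e-\iota w)$. Thus $b-w$ and $b-\iota w$ both have the sign of $e-w$. By Lemma 4(c), $\iota$ extends to $L'$ with $b\mapsto b$. This proves (b). In particular, $\sigma$ extends to $L'$ and fixes $E'$.

For (c), observe that every coordinate $(b-w)/d$ over $L$ has a finer coordinate over $E$. Indeed, choose $e_1,e_2\in E$ with
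$$v(b-e_2)>v(b-e_1)>v(b-w),$$
and take $(b-e_2)/(e_2-e_1)$.

By Lemma 4(b), a given element of $O_{L'}\{y\}$ is therefore $\varphi(u,y)$, where $\varphi\in O_L\{x,y\}$ and $u$ is a coordinate over $E$. Put $\chi=\sigma\varphi-\varphi$. Transport between coordinates over $E$ commutes with $\sigma$. By Lemma 4(a) and the observation above, we may refine $u$ so that $\chi$ is prepared. Then $v(\chi(u,y))=v(\chi)$.

Choose $\varphi^\flat\in O_E\{x,y\}$ by the induction hypothesis. Then
$$v\bigl(\varphi(u,y)-\varphi^\flat(u,y)\bigr)\ge v(\varphi-\varphi^\flat)\ge v(\chi)=v(\chi(u,y)).$$
Since $\sigma u=u$, we have $\chi(u,y)=\sigma(\varphi(u,y))-\varphi(u,y)$. Also $\varphi^\flat(u,y)\in O_{E'}\{y\}$. This proves (c). ∎

**Proposition 7.** *Let $E$ be a common substructure of models $M$ and $M'$. If $a\in M\setminus E$ and $a'\in M'\setminus E$ realize the same cut, then $a\mapsto a'$ extends to an isomorphism $E\langle a\rangle\to E\langle a'\rangle$ over $E$.*

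*Proof.* If $a$ is immediate, use Corollary 5 and Lemma 4. Otherwise choose $c\in E$ with $v(a-c)\notin vE$, and apply Lemma 6 to $|a-c|$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Let $E$ be a common substructure of models $M$ and $N$, where $N$ is $|M|^+$-saturated. By realizing cuts in $N$ and applying Proposition 7 repeatedly, we embed $M$ into $N$ over $E$. Hence $T$ has quantifier elimination. Every model contains $K_G$, so $T=\mathrm{Th}_{\mathcal L}(K_G)$ and $K_G\preceq K_\Gamma$.

By quantifier elimination and Proposition 7, the type of an element over a substructure $E$ is determined by its order type over $E$. By compactness, each formula over $E$ in one variable is equivalent to a Boolean combination of formulas $x<c$ and $x=c$ with $c\in E$. This proves o-minimality.

It also shows that each nonempty $E$-definable subset of the line meets $E$. So every substructure is elementary, by the Tarski–Vaught test. By compactness, definable functions are given piecewise by terms.

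Finally, let $f$ be a unary function definable in $M$, and take $a>M$ in an elementary extension. Then $f(a)\in M\langle a\rangle$, so Lemma 6(a) gives $|f(a)|<a^n$ for some $n$. By o-minimality, $|f(x)|<x^n$ for all large $x$. ∎

*Remark.* The proof changes supports only by taking subsets, translates, finite unions, sums and generated monoids. For $G=\mathbb Q$, it therefore also applies to the sublanguage of series whose supports are finite or tend to infinity. The completed Puiseux field of [CLR, §2] is a substructure in that language. Hence it is elementary, has quantifier elimination, and is o-minimal.

**Proof of Theorem B.** (1)⇒(2). Let $\mathcal C$ consist of the smooth functions whose restrictions to compact boxes are definable in the structure in (1). Conditions (Q1) and (Q2) are clear. Condition (Q3) follows from Miller's theorem [M]: in a polynomially bounded o-minimal expansion of the real field, a definable smooth function on a connected open set vanishes if it is flat at one point. Now apply Theorem A.

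(2)⇒(3) is trivial.

(3)⇒(1). Let $\mathcal C(U)$ consist of the smooth $f$ for which every $f_B$ is definable in the structure in (3). This condition is local, by compactness of real boxes.

By §2, evaluation commutes with ring operations, composition and differentiation. In (Q2), the extension of $f/x_i$ is definable by continuity. If $h$ is an implicit function of $f$, then locally $f=(y-h(x))w$ with $w$ smooth and nowhere zero. So the graph of the extension of $h$ is locally the zero set of the extension of $f$. This proves (Q1) and (Q2).

Suppose that $f\in\mathcal C(U)$ is flat at $p$. By formula (1), its extension vanishes on every box of infinitesimal radius around $p$. Since $G\ne0$, the positive infinitesimals are not definable in an o-minimal expansion of $K_G$. So the extension vanishes on a box of positive real radius. The set of flat points is therefore open and closed, which proves (Q3).

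Now $\mathcal F\subseteq\mathcal C$, and Theorem A for the trivial group gives (1). ∎

## 7. Exponentiation: proof of Theorem C

The embedding strategy follows Ressayre and [DMM]. O-minimality is obtained in [DMM] through Hardy fields over $\mathbb R$. We instead analyse every cut by iterated logarithms, in the spirit of [KK].

**Consistency.** We use the following facts about the surreal numbers [G, DE]. Every ordered abelian group embeds in $(\mathbf{No},+)$. With $t^\gamma=\omega^{-\gamma}$, the field $\mathbf{No}$ is the union of the $K_\Gamma$ over its set-sized divisible subgroups $\Gamma$. Its exponential is an increasing isomorphism onto $\mathbf{No}^{>0}$, is given by (1) on finite elements, and satisfies $\exp x>x$.

Choose divisible subgroups $G=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of $\mathbf{No}$ such that $K_{\Gamma_{n+1}}$ contains all exponentials and logarithms of elements of $K_{\Gamma_n}$. By Theorem A these fields form an elementary chain. Its union is a model of $T_{\exp}$.

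**Logarithmic isomorphisms.** In a model of $T_{\exp}$, the identity $\exp x=\exp(x/n)^n$ shows that $\exp$ agrees with its $\mathcal L$-symbols on finite elements. Consequently $\log$ agrees with its $\mathcal L$-symbols on positive units. In particular, $z>0$ is a unit if and only if $\log z$ is finite. For positive infinite $z$ we have $\log z<2\sqrt z$, so $v(\log z)>v(z)$.

Angle brackets still denote $\mathcal L$-substructures. Call an $\mathcal L$-isomorphism $\iota:E\to E'$ *logarithmic* if, for all $z\in E^{>0}$,
$$\log z\in E\quad\text{and}\quad\iota(\log z)=\log\iota(z).$$
This condition is automatic for units. So it suffices to check it on elements whose values span $vE$ over $\mathbb Q$.

**Step 1.** *A logarithmic isomorphism extends to an isomorphism between substructures closed under $\exp$ and $\log$, respecting both functions.*

Suppose that $x\in E$ and $z=\exp x\notin E$. Then $v(z)\notin vE$. Otherwise $z=cw$ with $c\in E^{>0}$ and $w$ a unit. We would then have $\log w=x-\log c\in O_E$, hence $w\in E$ and $z\in E$.

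For $c\in E^{>0}$, the comparison of $z$ with $c$ is determined by that of $x$ with $\log c$. So $z$ and $\exp\iota(x)$ realize corresponding cuts. Lemma 6 extends $\iota$ to $E\langle z\rangle$, and the extension is logarithmic by Lemma 6(a). Repeat this, taking unions at limit stages.

**Step 2.** *Let $E$ be a common substructure, closed under $\exp$ and $\log$, of two models of $T_{\exp}$. If $a,a'\notin E$ realize the same cut, then they have the same quantifier-free type over $E$.*

Put $a_0=a$. As long as $a_n$ is not immediate over $E$, choose $c_n\in E$ and $s_n=\pm1$ such that
$$b_n=s_n(a_n-c_n)>0,\qquad v(b_n)\notin vE,$$
and put $a_{n+1}=\log b_n$. Define $a'_n$ and $b'_n$ from $a'$, using the same $c_n$ and $s_n$. Since $E$ is closed under $\exp$, the elements $a_n$ and $a'_n$ lie outside $E$ and realize the same cut.

Suppose that some $a_n$ is immediate. Lemma 4 gives an isomorphism $E\langle a_n\rangle\to E\langle a'_n\rangle$. It is logarithmic, because the value group is still $vE$. Its extension from Step 1 sends $a$ to $a'$, since $a_j=c_j+s_j\exp a_{j+1}$.

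Suppose instead that the construction never stops. For $n\ge1$ and $c\in E$, the element $a_n-c=\log(b_{n-1}/\exp c)$ is infinite. Also $v(a_n-c)\le v(b_n)$, by the opening observation of §4. Thus, for $n\ge1$, the element $b_n$ is infinite and $v(b_{n+1})\ge v(\log b_n)>v(b_n)$. Hence
$$v(b_1)<v(b_2)<\cdots<0.$$

Consider $z=d\,b_k^{q_k}\cdots b_\ell^{q_\ell}$, where $d\in E^{>0}$, the $q_j$ are rational, and $q_k\ne0$. For some $c\in E$ depending only on $d$, the $q_j$ and the $c_j$,
$$\log z=q_k(a_{k+1}-c)+\sum_{k<j\le\ell}q_js_{j+1}b_{j+1}.$$
The first term has value at most $v(b_{k+1})$, so it is infinite and dominates the others. Therefore $z$ is infinite or infinitesimal according to the sign of $q_k(a_{k+1}-c)$. The corresponding product of the $b'_j$ behaves in the same way.

It follows that the $v(b_n)$ are $\mathbb Q$-independent over $vE$, and that $v(b_n)\mapsto v(b'_n)$ induces an isomorphism of ordered groups over $vE$. We can now apply Lemma 6 successively to $b_0,b_1,\dots$. At each stage, part (a) describes the value group, and the position of $v(b_n)$ relative to that group determines the next cut. We obtain an isomorphism
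$$E\langle b_0,b_1,\dots\rangle\to E\langle b'_0,b'_1,\dots\rangle$$
over $E$ that sends $a$ to $a'$. It is logarithmic, because $\log b_n=c_{n+1}+s_{n+1}b_{n+1}$. Step 1 completes the proof of Step 2.

Step 2 is the analogue of Proposition 7 for $T_{\exp}$. Quantifier elimination and o-minimality follow exactly as in §6. ∎

## 8. Sentences with o-minimal models

We identify $R[\sqrt{-1}]$ with $R^2$, and describe complex functions by their real and imaginary parts. A function is *holomorphic* if it is continuous and complex differentiable in each variable. This is a first-order condition.

**Proof of Corollary D.** Take the conjunction of the following statements.

1. The function $\exp$ is an increasing isomorphism from the additive group onto the positive multiplicative group, and $\exp x>x$.
2. The function $f$ is holomorphic on some disc around $0$ and satisfies $f(z)=z+z^2f'(z)$ there.

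The second statement is the sentence of [HP]. Take $\mathcal C$ analytic and $G=\mathbb Q$. In any model of $T_{\exp}$, both statements hold with $f(tz)=\sum_{n\ge1}(n-1)!\,t^nz^n$ for $|z|<1$. This model is o-minimal by Theorem C.

The second statement fails over $\mathbb R$, since it forces a divergent Taylor series. The first fails on $K_\Gamma$ for $\Gamma\ne0$, because the ordered additive and positive multiplicative groups of such a field are not isomorphic [KKS].

Finally, the first statement gives $\exp x>(x/n)^n$ for all $x>0$ and $n\geq 1$. For positive infinite $x$, each term of $x,\exp x,\exp\exp x,\dots$ therefore exceeds all powers of its predecessor. So a nonarchimedean field satisfying it has infinite rank. ∎

**Proof of Theorem E.** By the Löwenheim–Skolem theorem, it suffices to consider countable models. O-minimality is an arithmetical property of the satisfaction relation of a countable model. So the set in question is $\Sigma^1_1$.

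For hardness, we use Euler operators to encode Diophantine equations, as in [DL]. We also use two facts that hold in every o-minimal expansion of a real closed field [PS1, PS2]:

* partial derivatives of definable holomorphic functions are holomorphic;
* a definable holomorphic function on a disc vanishes if its Taylor series at the centre is zero.

Choose a uniformly recursive sequence of trees $\mathcal T_e$ on $\mathbb N$ such that the set of $e$ for which $\mathcal T_e$ has an infinite branch is $\Sigma^1_1$-complete. Call $(n,m,n',m')$ *bad for $e$* if $n'=n+1$ and the numbers $m,m'$ do not code a node of $\mathcal T_e$ and a proper extension of it in $\mathcal T_e$, respectively. Then $\mathcal T_e$ has an infinite branch if and only if there is $h:\mathbb N\to\mathbb N$ such that no $(n,h(n),n',h(n'))$ is bad.

By the Davis–Putnam–Robinson–Matiyasevich theorem, there is an integer polynomial $P$ such that $(n,m,n',m')$ is bad for $e$ exactly when $P(e,n,m,n',m',k)=0$ for some $k\in\mathbb N^r$.

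Use a constant $\varepsilon$ and symbols for complex functions $A(x,y)$ and $H(x,y,x',y',z_1,\dots,z_r)$. Let $\tau_e$ say that $\varepsilon\ne0$, that $A$ is holomorphic for $|x|<1$, $|y|<2$, that $H$ is holomorphic on the polydisc of radius $1/2$, and that on these domains
$$(1-\varepsilon x)A(x,1)=1,$$
$$\frac{A(x,y)A(x',y')}{\prod_j(1-z_j)}=P\bigl(e,x\partial_x,y\partial_y,x'\partial_{x'},y'\partial_{y'},z_1\partial_{z_1},\dots,z_r\partial_{z_r}\bigr)H.$$

Suppose that $\tau_e$ holds in an o-minimal field. Let $\sum a_{nm}x^ny^m$ be the Taylor series of $A$. The function $y\mapsto\partial_x^nA(0,y)/n!$ takes the nonzero value $\varepsilon^n$ at $1$. So $a_{n,h(n)}\ne0$ for some $h(n)$. Comparing Taylor coefficients in the second equation gives $P(e,n,h(n),n',h(n'),k)\ne0$ for all $n,n',k$. Hence $\mathcal T_e$ has an infinite branch.

Conversely, given such an $h$, work in $K_{\mathbb Q}$ with the analytic class. Put $\varepsilon=t$ and
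$$A=\sum_nt^nx^ny^{h(n)},$$
$$H=\sum_{n,n'}t^{n+n'}x^ny^{h(n)}x'^{n'}y'^{h(n')}\sum_{k\in\mathbb N^r}\frac{z^k}{P(e,n,h(n),n',h(n'),k)}.$$
The denominators are nonzero integers, so the inner sums converge on the open unit polydisc. Thus $A$ and $H$ are definable on the required domains. The Cauchy–Riemann equations and the two equations of $\tau_e$ hold coefficientwise in $t$. So $\tau_e$ has an o-minimal model.

The recursive map $e\mapsto\tau_e$ is the required reduction. ∎
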